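\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\gind}{\widetilde{\operatorname{ind}}_{C(z_0;\varepsilon)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
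\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Two Index Formulas]{A Short Proof of the Index
Formulas for Dirichlet-to-Neumann Maps and Abstract Weyl--Titchmarsh Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Behrndt, Gesztesy, Holden, and Nichols expressed differences of algebraic
multiplicities of eigenvalues through a generalized index, both for Robin
realizations of non-self-adjoint Schr\"odinger operators on bounded Lipschitz
domains and for closed extensions of symmetric operators. Most of their work
goes into showing that this index exists.

We derive both theorems, including the existence of the index and the
Krein-type resolvent formula, from one elementary argument. A right inverse of
the boundary map, independent of the spectral parameter, yields two explicit
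finitely meromorphic functions. Their product in one order is the logarithmic
derivative defining the index, and in the other order it is the difference of
the resolvents.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

This note gives one short proof for the two index formulas of Behrndt,
Gesztesy, Holden, and Nichols \cite{BGHN16}. We begin by recalling these
formulas and the step that makes their proofs long.

The first one concerns $\cL=-\Delta+q$ on a bounded Lipschitz domain
$\Omega\subset\bbR^n$, $n\geq2$, where $q\in L^\infty(\Omega)$ is
complex-valued. Let $A_D$ be the Dirichlet realization of $\cL$, let $A_\Theta$
be the realization with boundary condition $\gamma_Nu=\Theta\gamma_Du$ for a
bounded operator $\Theta$ in $L^2(\dOm)$, and let $D(\cdot)$ be the
Dirichlet-to-Neumann map. According to \cite[Theorem~3.10]{BGHN16},
\begin{equation}\label{1.1}
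\gind(D(\cdot)-\Theta)=m_a(z_0;A_\Theta)-m_a(z_0;A_D),\quad z_0\in\bbC.
\end{equation}
Here $m_a$ denotes algebraic multiplicity, and the generalized index of a
family $F(\cdot)$ of possibly unbounded operators is
\begin{equation}\label{1.2}
\gind(F(\cdot))=\tr\bigg(\frac{1}{2\pi i}\oint_{C(z_0;\varepsilon)}d\zeta\,
\ol{F'(\zeta)}F(\zeta)^{-1}\bigg),
\end{equation}
with $C(z_0;\varepsilon)$ a small positively oriented circle around $z_0$. The
second formula concerns extensions
$B_j=S^*\upharpoonright\ker(\Gamma_1-\Theta_j\Gamma_0)$, $j=1,2$, of a
symmetric operator $S$. The parameters $\Theta_j$ are densely defined and
closed, and $\{\cG,\Gamma_0,\Gamma_1\}$ is a boundary triple with
Weyl--Titchmarsh function $M(\cdot)$. If $z_0$ is a resolvent point or a
discrete eigenvalue for each of $B_1$, $B_2$, and
$S^*\upharpoonright\ker(\Gamma_0)$, then by \cite[Theorem~4.3]{BGHN16},
\begin{equation}\label{1.3}
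\gind(\Theta_1-M(\cdot))-\gind(\Theta_2-M(\cdot))=m_a(z_0;B_1)-m_a(z_0;B_2).
\end{equation}

In both cases the main task is to show that $F(\cdot)^{-1}$ is finitely
meromorphic, so that \eqref{1.2} makes sense. In \cite{BGHN16} this is done by
constructing solution operators for the perturbed problem and for its adjoint,
proving their boundedness by duality, relating their values at different
points, and pairing them in Green's identity. The argument takes seven steps for
\eqref{1.1} (see \cite[Lemma~3.9]{BGHN16}) and is carried out again for
\eqref{1.3} (see \cite[Lemmas~4.5, 4.6, Proposition~4.7]{BGHN16}).

We replace all of this by a formula. Let $A$ and $B$ be the restrictions of an
operator $T$ to the kernels of two boundary maps $\alpha$ and $\beta$, and let
$F(z)$ send $\alpha u$ to $\beta u$ for solutions of $Tu=zu$. In both
applications $\beta$ is onto, even if the parameter $\Theta_j$ is unbounded, and
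so it has a bounded right inverse $E$. The functions
\begin{equation}\label{1.4}
K(z)=E-(B-z)^{-1}(T-z)E,\quad Q(z)=\beta(A-z)^{-1}
\end{equation}
are finitely meromorphic because the resolvents are, and one finds
\begin{equation}\label{1.5}
\begin{gathered}
F(z)^{-1}=\alpha K(z),\quad F'(z)F(z)^{-1}=Q(z)K(z),\\
(A-z)^{-1}-(B-z)^{-1}=K(z)Q(z).
\end{gathered}
\end{equation}
The first identity settles the main task. The other two give the index formula
by cyclicity of the trace.

Section~\ref{s2} contains this argument, which involves no adjoint operators and
takes traces of finite rank operators only. Its hypotheses are checked for
\eqref{1.1} in Section~\ref{s3} and for \eqref{1.3} in Section~\ref{s4}. No
result of \cite{BGHN16} is used. Besides textbook functional analysis we quote
only the trace and regularity theory of the free Laplacian, on which
\cite{BGHN16} also rests, and the first properties of boundary triples listed in
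Appendix~\ref{sA}. In particular, the Krein-type formulas and the discreteness
of the spectrum of $A_\Theta$ are proved rather than assumed.

The individual ingredients have a long history. The expression for $K(z)$ is the
classical reduction to homogeneous boundary data. For its abstract form, and for
the identity \eqref{2.8} below, see Greiner \cite{Gr87} and Adler and Engel
\cite[Section~3.2]{AE18}. Cyclicity of the trace of a residue goes back to
Gohberg and Sigal \cite{GS71}, and the concluding passage from the index to the
difference of the resolvents follows \cite{BGHN16}. Related reductions to the
boundary occur in the work of Forman \cite{Fo87} on determinants and in that of
Sj\"ostrand and Zworski \cite[Sections~2.5 and 3.1]{SZ07}, who also employ a
fixed extension operator. Our contribution is the observation that the classical
reduction, applied to $\beta$, removes the difficulty in \cite{BGHN16} in both
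settings at once. Other approaches to algebraic multiplicities use a second
boundary triple adapted to $\Theta$ (see \cite[Section~6]{BGHN17}), a
correspondence between Jordan chains at points of $\rho(A_D)$ (see \cite{BE21}),
or Jordan chains combined with the local equivalence theory of operator pencils
(see \cite{CLS22}). The last two give information on the chains that a trace
formula does not. None of these tools is needed here.

We close with our notation. All Hilbert spaces are complex and separable, with
scalar products linear in the first argument. We write $\cB(\cH,\cG)$ for the
bounded operators from $\cH$ to $\cG$, and a bar over an operator denotes its
closure. For a closed operator $A$ with spectrum $\sigma(A)$ and resolvent set
$\rho(A)$ we put $R_A(z)=(A-z)^{-1}$. The discrete spectrum $\sigma_d(A)$
consists of the isolated points $z_0$ of $\sigma(A)$ whose Riesz projection has
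finite rank. This rank is $m_a(z_0;A)$, and $m_a(z_0;A)=0$ for $z_0\in\rho(A)$.
The open set $\rho(A)\cup\sigma_d(A)$ is denoted by $\hrho(A)$.

\section{The Generalized Index for a Pair of Abstract Boundary Conditions}
\label{s2}

A $\cB(\cH,\cG)$-valued function $U(\cdot)$ is \emph{finitely meromorphic} at
$z_0$ if, in a punctured disc around $z_0$, it is the sum of a norm convergent
series $\sum_{k\geq-N}(z-z_0)^kU_k$ in which $U_k$ has finite rank for $k<0$. We
write $\res_{z_0}U=U_{-1}$. Sums and products of such functions are again
finitely meromorphic. If $V(\cdot)$ is $\cB(\cG,\cH)$-valued and also finitely
meromorphic at $z_0$, then
\begin{equation}\label{2.1}
\tr_\cG\res_{z_0}(UV)=\sum_{j+k=-1}\tr_\cG(U_jV_k)
=\sum_{j+k=-1}\tr_\cH(V_kU_j)=\tr_\cH\res_{z_0}(VU),
\end{equation}
since the sums are finite and each term has a factor of finite rank. The
resolvent of a closed operator $A$ in $\cH$ is finitely meromorphic at every
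$z_0\in\hrho(A)$, and its residue is the negative of the Riesz projection (see
\cite[Section~III.6.5]{Ka80}). Thus,
\begin{equation}\label{2.2}
\tr_\cH\res_{z_0}R_A=-m_a(z_0;A).
\end{equation}

The next definition restates \cite[Hypothesis~2.4]{BGHN16}.

\begin{definition}\label{d2.1}
Let $\cO\subseteq\bbC$ be open and connected, and let $\cD_0\subset\cO$ have no
accumulation point in $\cO$. A family $F(z)$, $z\in\cO\backslash\cD_0$, of
closed operators in $\cG$ with a common dense domain is \emph{admissible} on
$\cO$, with exceptional set $\cD_0$, if the following conditions hold:\\[1mm]
$(i)$ Each $F(z)$ has an inverse in $\cB(\cG)$.\\[1mm]
$(ii)$ $F(\cdot)\varphi$ is analytic for every $\varphi$ in the common domain,
and each derivative $F'(z)$ extends to an operator
$\ol{F'(z)}\in\cB(\cG)$.\\[1mm]
$(iii)$ $F(\cdot)^{-1}$ and $\ol{F'(\cdot)}$ are analytic on
$\cO\backslash\cD_0$ and finitely meromorphic at the points of $\cD_0$.
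\end{definition}

For an admissible family, $z_0\in\cO$, and sufficiently small $\varepsilon>0$,
the index \eqref{1.2} exists and equals
$\tr_\cG\res_{z_0}\big(\ol{F'}F^{-1}\big)$. By \eqref{2.1} the order of the two
factors is immaterial. Throughout, $\varepsilon$ is understood to be this small.

\begin{hypothesis}\label{h2.2}
Let $\cX$, $\cH$, $\cG$ be Hilbert spaces with $\cX$ continuously embedded in
$\cH$. Let $T\in\cB(\cX,\cH)$ and $\alpha,\beta\in\cB(\cX,\cG)$ satisfy the
following conditions:\\[1mm]
$(i)$ $A=T\upharpoonright\ker(\alpha)$ and $B=T\upharpoonright\ker(\beta)$ are
closed operators in $\cH$.\\[1mm]
$(ii)$ $\ran(\alpha)$ is dense in $\cG$, and $\ran(\beta)=\cG$.\\[1mm]
$(iii)$ There are $\lambda\in\rho(A)$ and $c>0$ such that
$\|u\|_\cH\leq c\|\alpha u\|_\cG$ for all $u\in\ker(T-\lambda)$.
\end{hypothesis}

Put $\cN_z=\ker(T-z)\subseteq\cX$. For $z\in\rho(A)$ the map
$\alpha:\cN_z\to\ran(\alpha)$ is bijective. Indeed, its kernel is
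$\ker(A-z)=\{0\}$, and for $v\in\cX$ the vector $v-R_A(z)(T-z)v$ lies in $\cN_z$
and has the same image under $\alpha$ as $v$. Its inverse $P(z)$ is therefore
given by
\begin{equation}\label{2.3}
P(z)\alpha v=v-R_A(z)(T-z)v,\quad v\in\cX.
\end{equation}
The family to be studied is
\begin{equation}\label{2.4}
F(z)=\beta P(z),\quad\dom(F(z))=\ran(\alpha),\quad z\in\rho(A).
\end{equation}

\begin{theorem}\label{t2.3}
Assume Hypothesis~\ref{h2.2}.\\[1mm]
$(i)$ For $z\in\rho(A)\cap\rho(B)$ the operator $F(z)$ is closed,
$F(z)^{-1}\in\cB(\cG)$, and
\begin{equation}\label{2.5}
R_B(z)=R_A(z)-P(z)F(z)^{-1}\beta R_A(z).
\end{equation}
$(ii)$ $F(\cdot)$ is admissible on every connected open set
$\cO\subseteq\hrho(A)\cap\hrho(B)$, with exceptional set
$\cO\cap(\sigma(A)\cup\sigma(B))$, and
\[
\gind(F(\cdot))=m_a(z_0;B)-m_a(z_0;A),\quad z_0\in\cO.
\]
\end{theorem}

\begin{proof}
By the closed graph theorem, the values of $R_A$ and $R_B$ belong to
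$\cB(\cH,\cX)$. Let $E\in\cB(\cG,\cX)$ be the inverse of the restriction of
$\beta$ to the orthogonal complement of $\ker(\beta)$ in $\cX$. As in
\eqref{1.4}, set
\begin{align*}
K(z)&=E-R_B(z)(T-z)E\in\cB(\cG,\cX),\quad z\in\rho(B),\\
Q(z)&=\beta R_A(z)\in\cB(\cH,\cG),\quad z\in\rho(A).
\end{align*}

$(i)$ Formula \eqref{2.3}, with $\beta$, $B$ in place of $\alpha$, $A$ and with
$v=E\varphi$, says that $K(z)$ is the inverse of the bijection
$\beta:\cN_z\to\cG$. Hence $F(z)=\beta P(z)$ maps $\ran(\alpha)$ bijectively
onto $\cG$, and
\begin{equation}\label{2.6}
F(z)^{-1}=\alpha K(z)\in\cB(\cG),\quad P(z)F(z)^{-1}=K(z).
\end{equation}
In particular, $F(z)$ is closed. For $f\in\cH$ the vector $R_A(z)f-R_B(z)f$ lies
in $\cN_z$, and $\beta$ maps it to $Q(z)f$. Consequently,
\begin{equation}\label{2.7}
R_A(z)-R_B(z)=K(z)Q(z),
\end{equation}
which is \eqref{2.5} in view of \eqref{2.6}.

$(ii)$ Let $z,w\in\rho(A)$ and $\varphi\in\ran(\alpha)$. Formula \eqref{2.3} at
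the point $w$, with $v=P(z)\varphi$, reads
\begin{equation}\label{2.8}
P(w)\varphi=P(z)\varphi+(w-z)R_A(w)P(z)\varphi.
\end{equation}
Applying $\beta$, one obtains
\begin{equation}\label{2.9}
F(w)\varphi-F(z)\varphi=(w-z)Q(w)P(z)\varphi.
\end{equation}

For $R=R_A$ or $R=R_B$ one has $R(z)=R(\mu)(I+(z-\mu)R(z))$, with $\mu$ a fixed
resolvent point. So $R$ is analytic on the resolvent set and finitely
meromorphic at discrete eigenvalues also as a $\cB(\cH,\cX)$-valued function. It
follows that $K$, $Q$, and $F^{-1}=\alpha K$ are analytic on
$\rho(A)\cap\rho(B)$ and finitely meromorphic at every point of $\cO$. The
operator $P(\lambda)$ is bounded from $\cG$ to $\cH$ by
Hypothesis~\ref{h2.2}\,$(iii)$, so by \eqref{2.8} the same two properties hold
for
\[
\ol{P(z)}=\big(I+(z-\lambda)R_A(z)\big)\ol{P(\lambda)}\in\cB(\cG,\cH).
\]
Dividing \eqref{2.9} by $w-z$ and letting $w\to z$ shows that $F(\cdot)\varphi$
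is analytic with $F'=QP$, and hence $\ol{F'}=Q\ol{P}$. Thus $F(\cdot)$ is
admissible.

Finally, $\ol{F'}F^{-1}=QPF^{-1}=QK$ by \eqref{2.6}. Viewing $K$ as
$\cB(\cG,\cH)$-valued and using \eqref{2.1}, \eqref{2.7}, and \eqref{2.2}, one
concludes that
\begin{align*}
\gind(F(\cdot))&=\tr_\cG\res_{z_0}(QK)=\tr_\cH\res_{z_0}(KQ)\\
&=\tr_\cH\res_{z_0}(R_A-R_B)=m_a(z_0;B)-m_a(z_0;A).\qedhere
\end{align*}
\end{proof}

\section{Robin Realizations of Schr\"odinger Operators and
Dirichlet-to-Neumann Maps}\label{s3}

In this section Theorem~\ref{t2.3} is used to prove \eqref{1.1}, together with
the corresponding Krein-type formula.

\begin{hypothesis}\label{h3.1}
The set $\Omega\subset\bbR^n$, $n\geq2$, is a bounded Lipschitz domain,
$q\in L^\infty(\Omega)$ is complex-valued, and $\Theta\in\cB(L^2(\dOm))$.
\end{hypothesis}

We take $\cH=L^2(\Omega)$, $\cG=L^2(\dOm)$, and
\[
\cX=H^{3/2}_\Delta(\Omega)
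=\big\{u\in H^{3/2}(\Omega)\,\big|\,\Delta u\in L^2(\Omega)\big\},\quad
\|u\|_\cX^2=\|u\|_{H^{3/2}(\Omega)}^2+\|\Delta u\|_\cH^2.
\]
The embeddings $\cX\hookrightarrow\cH$ and $H^1(\dOm)\hookrightarrow\cG$ are
compact and have dense range. We use three further standard facts, none of which
involves $q$ or $\Theta$.

\smallskip\noindent
(L1) The Dirichlet trace $\gamma_D:\cX\to H^1(\dOm)$ and the outward Neumann
trace $\gamma_N:\cX\to L^2(\dOm)$ are bounded and onto, and
\begin{equation}\label{3.1}
(-\Delta u,v)_\cH=(\nabla u,\nabla v)_{\cH^n}-(\gamma_Nu,\gamma_Dv)_\cG,
\quad u,v\in\cX
\end{equation}
(see \cite[Lemmas~2.3 and 2.4]{GM08}; identity \eqref{3.1} appears in the proof
of the latter).

\smallskip\noindent
(L2) The restrictions of $-\Delta$ to the subspaces $\ker(\gamma_D)$ and
$\ker(\gamma_N)$ of $\cX$ are nonnegative self-adjoint operators in $\cH$. This
is the $H^{3/2}$-regularity of the Dirichlet and Neumann Laplacians, due to
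Jerison and Kenig \cite{JK81}, \cite{JK95} (see also \cite[Section~2]{GM08},
\cite[Section~4]{BM14}).

\smallskip\noindent
(L3) For each $\delta>0$ there is $c_\delta>0$ with
$\|\gamma_Du\|_\cG^2\leq\delta\|\nabla u\|_{\cH^n}^2+c_\delta\|u\|_\cH^2$ for
all $u\in H^1(\Omega)$ (see \cite[Lemma~2.5]{GM08}).

\smallskip
On $\cX$ consider the operators
\begin{equation}\label{3.2}
T=\cL=-\Delta+q,\quad\alpha=\gamma_D,\quad\beta=\gamma_N-\Theta\gamma_D.
\end{equation}
The Dirichlet and Robin realizations of $\cL$ are
$A_D=T\upharpoonright\ker(\alpha)$ and $A_\Theta=T\upharpoonright\ker(\beta)$.

\begin{lemma}\label{l3.2}
Assume Hypothesis~\ref{h3.1}. Then $\ran(\beta)=\cG$, and $A_D$ and $A_\Theta$
are closed operators with $\hrho(A_D)=\hrho(A_\Theta)=\bbC$.
\end{lemma}

\begin{proof}
The map $u\mapsto((-\Delta+1)u,\gamma_Nu)$ is an isomorphism of $\cX$ onto
$\cH\times\cG$, because $\gamma_N$ is onto and $-\Delta+1$ maps $\ker(\gamma_N)$
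bijectively onto $\cH$. For $t\in\bbR$ the map $W_tu=((\cL+t)u,\beta u)$ differs
from it by the compact operator $u\mapsto((q+t-1)u,-\Theta\gamma_Du)$. If
$W_tu=0$, then \eqref{3.1} gives
\[
0=\operatorname{Re}((\cL+t)u,u)_\cH\geq\|\nabla u\|_{\cH^n}^2
+(t-\|q\|_\infty)\|u\|_\cH^2-\|\Theta\|\,\|\gamma_Du\|_\cG^2.
\]
Choose $\delta>0$ with $\delta\|\Theta\|\leq1$ and then
$t>\|q\|_\infty+c_\delta\|\Theta\|$. By (L3) the inequality forces $u=0$, so
$W_t$ is an isomorphism by the Fredholm alternative. Hence $\beta$ is onto, and
$f\mapsto W_t^{-1}(f,0)$ is a bounded inverse of $A_\Theta+t$.

Thus $A_\Theta$ is closed with nonempty resolvent set. So is $A_D$, which by
(L2) is a bounded perturbation of a self-adjoint operator. Both resolvents map
$\cH$ boundedly into $\cX$. They are therefore compact in $\cH$, and both
spectra are purely discrete.
\end{proof}

For $z\in\rho(A_D)$, the operator $P(z)$ in \eqref{2.3} assigns to
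$\varphi\in H^1(\dOm)$ the solution $u\in\cX$ of $\cL u=zu$,
$\gamma_Du=\varphi$. The Dirichlet-to-Neumann map is $D(z)=\gamma_NP(z)$, an
operator in $\cG$ with domain $H^1(\dOm)$. Let $\wti A_D$ and $\wti P(\cdot)$ be
defined in the same way with $\ol q$ in place of $q$. Complex conjugation of
functions shows that $z\in\rho(A_D)$ if and only if
$\ol z\in\rho\big(\wti A_D\big)$. We regard $P(z)$ and $\wti P(\ol z)$ as densely
defined operators from $\cG$ to $\cH$.

\begin{theorem}\label{t3.3}
Assume Hypothesis~\ref{h3.1}. Then $D(\cdot)-\Theta$ is admissible on $\bbC$,
with exceptional set $\sigma(A_D)\cup\sigma(A_\Theta)$. For
$z\in\rho(A_D)\cap\rho(A_\Theta)$ one has
\begin{equation}\label{3.3}
(A_\Theta-z)^{-1}=(A_D-z)^{-1}+P(z)(D(z)-\Theta)^{-1}\wti P(\ol z)^*,
\end{equation}
and for every $z_0\in\bbC$,
\begin{equation}\label{3.4}
\gind(D(\cdot)-\Theta)=m_a(z_0;A_\Theta)-m_a(z_0;A_D).
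\end{equation}
\end{theorem}

\begin{proof}
Let $z\in\rho(A_D)$, $f\in\cH$, and $\psi\in H^1(\dOm)$. Put $u=R_{A_D}(z)f$ and
$v=\wti P(\ol z)\psi$. Using \eqref{3.1} twice, together with $\gamma_Du=0$, one
finds
\begin{align*}
\big(f,\wti P(\ol z)\psi\big)_\cH
&=((-\Delta+q-z)u,v)_\cH-(u,(-\Delta+\ol q-\ol z)v)_\cH\\
&=-(\gamma_Nu,\psi)_\cG=-(\beta R_{A_D}(z)f,\psi)_\cG.
\end{align*}
Since $\beta R_{A_D}(z)\in\cB(\cH,\cG)$, the operator $\wti P(\ol z)$ is bounded
and
\begin{equation}\label{3.5}
\wti P(\ol z)^*=-\beta R_{A_D}(z).
\end{equation}
Interchanging $(q,z)$ and $(\ol q,\ol z)$ shows that $P(z)$ is bounded as well,
which is Hypothesis~\ref{h2.2}\,$(iii)$ for the operators \eqref{3.2}. Items
$(i)$ and $(ii)$ of that hypothesis hold by Lemma~\ref{l3.2} and (L1). As
$F(z)=\beta P(z)=D(z)-\Theta$, all assertions follow from Theorem~\ref{t2.3}
with $\cO=\bbC$ and from \eqref{3.5}.
\end{proof}

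\begin{remark}\label{r3.4}
Theorem~\ref{t3.3} is \cite[Theorem~3.10]{BGHN16}, and applied to
$(\ol q,\Theta^*)$ it is \cite[Theorem~3.11]{BGHN16}. (The sign in \eqref{3.4}
agrees with those theorems; it is reversed in the introduction of
\cite{BGHN16}.) Moreover, \eqref{2.6} reads $(D(z)-\Theta)^{-1}=\gamma_DK(z)$.
So this inverse is compact and continues analytically to all of
$\rho(A_\Theta)$, which recovers the remaining assertions of
\cite[Lemma~3.9]{BGHN16}.
\end{remark}

\section{Extensions of Symmetric Operators and Weyl--Titchmarsh Functions}
\label{s4}

We turn to \eqref{1.3}. The terminology is recalled in Appendix~\ref{sA}.

\begin{hypothesis}\label{h4.1}
Let $S$ be a densely defined closed symmetric operator in $\cH$. Let
$\{\cG,\Gamma_0,\Gamma_1\}$ be a boundary triple for $S^*$ with Weyl--Titchmarsh
function $M(\cdot)$, and let $\Theta_1$, $\Theta_2$ be densely defined closed
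operators in $\cG$. Put
\[
A_0=S^*\upharpoonright\ker(\Gamma_0),\quad
B_j=S^*\upharpoonright\ker(\Gamma_1-\Theta_j\Gamma_0),\quad j=1,2.
\]
\end{hypothesis}

In \cite[Hypothesis~4.1]{BGHN16} one starts instead from densely defined closed
operators $B_1$, $B_2$ and a self-adjoint extension $A_0$ of $S=B_1\cap B_2$
with $A_0\cap B_j=A_0\cap B_j^*=S$. By Lemma~\ref{lA.1}, such operators satisfy
Hypothesis~\ref{h4.1} for every boundary triple with
$\ker(\Gamma_0)=\dom(A_0)$.

\begin{theorem}\label{t4.2}
Assume Hypothesis~\ref{h4.1}, let $j\in\{1,2\}$, and let
$z_0\in\hrho(A_0)\cap\hrho(B_j)$. Then $\Theta_j-M(\cdot)$ is admissible on a
disc centered at $z_0$, with exceptional set $\{z_0\}$, and
\begin{equation}\label{4.1}
\gind(\Theta_j-M(\cdot))=m_a(z_0;B_j)-m_a(z_0;A_0).
\end{equation}
In particular, \eqref{1.3} holds for all
$z_0\in\hrho(A_0)\cap\hrho(B_1)\cap\hrho(B_2)$.
\end{theorem}

\begin{proof}
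Equip $\dom(S^*)$ with the graph norm. Since $\Gamma_0$ and $\Gamma_1$ are
bounded and $\Theta_j$ is closed, $\beta=\Theta_j\Gamma_0-\Gamma_1$ is a closed
operator from $\dom(S^*)$ to $\cG$. Hence its domain
\[
\cX=\{u\in\dom(S^*)\,|\,\Gamma_0u\in\dom(\Theta_j)\},\quad
\|u\|_\cX^2=\|u\|_\cH^2+\|S^*u\|_\cH^2+\|\beta u\|_\cG^2,
\]
is a Hilbert space, and its kernel is closed in $\dom(S^*)$. Let $T$ and
$\alpha$ be the restrictions of $S^*$ and $\Gamma_0$ to $\cX$. Then $A=A_0$ and
$B=B_j$, and both operators are closed. The surjectivity of
$(\Gamma_0,\Gamma_1)$ gives
\[
\ran(\alpha)=\dom(\Theta_j),\quad
\ran(\beta)\supseteq\Gamma_1(\ker(\Gamma_0))=\cG.
\]
For $z\in\rho(A_0)$ the operator $P(z)$ is the restriction of
$\gamma(z)\in\cB(\cG,\cH)$ to $\dom(\Theta_j)$. Thus Hypothesis~\ref{h2.2} holds
with $\lambda=i$, and $F(z)=\Theta_j-M(z)$. Now apply Theorem~\ref{t2.3} to a
disc $\cO$ centered at $z_0$ such that
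$\cO\backslash\{z_0\}\subseteq\rho(A_0)\cap\rho(B_j)$. Subtracting the two
formulas \eqref{4.1} yields \eqref{1.3}.
\end{proof}

\begin{remark}\label{r4.3}
Theorem~\ref{t4.2} contains \cite[Theorem~4.3 and Corollary~4.4]{BGHN16}. The
condition on $z_0$ in that corollary is printed as
$z_0\in\hrho(A_0)\cup\hrho(B_2)$ and has to be read as an intersection. Indeed,
if $\dim(\cG)=\infty$, $z_0\in\rho(A_0)$, and $\Theta_2=M(z_0)$, then
$\Theta_2-M(\cdot)$ vanishes at $z_0$ and so cannot have a finitely meromorphic
inverse.
\end{remark}

\appendix

\section{Basic Facts on Boundary Triples}\label{sA}

Let $S$ be a densely defined closed symmetric operator in $\cH$. A
\emph{boundary triple} $\{\cG,\Gamma_0,\Gamma_1\}$ for $S^*$ consists of a
Hilbert space $\cG$ and a linear surjection
$\Gamma=(\Gamma_0,\Gamma_1):\dom(S^*)\to\cG\times\cG$ such that
\begin{equation}\label{A.1}
(S^*u,v)_\cH-(u,S^*v)_\cH=(\Gamma_1u,\Gamma_0v)_\cG-(\Gamma_0u,\Gamma_1v)_\cG,
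\quad u,v\in\dom(S^*).
\end{equation}
We use the following elementary properties (see, e.g.,
\cite[Chapter~2]{BHS20}). The map $\Gamma$ is bounded with respect to the graph
norm of $S^*$, its kernel is $\dom(S)$, and
$A_0=S^*\upharpoonright\ker(\Gamma_0)$ is self-adjoint. Every self-adjoint
extension of $S$ is the operator $A_0$ of some boundary triple.

For $z\in\rho(A_0)$, the argument preceding \eqref{2.3} shows that $\Gamma_0$
maps the closed subspace $\ker(S^*-z)$ bijectively onto $\cG$. By the open
mapping theorem its inverse $\gamma(z)$ belongs to $\cB(\cG,\cH)$. The
\emph{Weyl--Titchmarsh function} is $M(z)=\Gamma_1\gamma(z)$.

The following parametrization is well known (cf.\ \cite[Chapter~2]{BHS20}). It
serves only to match Hypothesis~\ref{h4.1} with the setting of \cite{BGHN16}.
Intersections of operators are intersections of their graphs.

\begin{lemma}\label{lA.1}
Let $B$ be a densely defined closed operator in $\cH$ with
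$A_0\cap B=A_0\cap B^*=S$. Then
$B=S^*\upharpoonright\ker(\Gamma_1-\Theta\Gamma_0)$ for a densely defined closed
operator $\Theta$ in $\cG$.
\end{lemma}

\begin{proof}
From $S\subseteq B^*$ one gets $B\subseteq S^*$, so $\dom(B)$ is a closed
subspace of $\dom(S^*)$ containing $\ker(\Gamma)$. Hence
$\Theta=\Gamma(\dom(B))$ is closed in $\cG\times\cG$ by the open mapping
theorem, and $\dom(B)=\Gamma^{-1}(\Theta)$. Since $A_0\cap B=S$, the subspace
$\Theta$ is the graph of an operator. If $\psi\perp\dom(\Theta)$, choose $v$
with $\Gamma v=(0,\psi)$. Then \eqref{A.1} gives $(Bu,v)_\cH=(u,A_0v)_\cH$ for
all $u\in\dom(B)$. Thus $v\in\dom(A_0\cap B^*)=\ker(\Gamma)$, and $\psi=0$.
\end{proof}

\end{document}
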